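\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\title{An effective Brian\c{c}on-Skoda theorem on a singular variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{{\mathbb C}}
\def\Ok{{\mathcal O}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\fa{{\mathfrak a}}
\def\fA{{\mathfrak A}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fm{{\mathfrak m}}
\def\om{\omega^\bullet}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bs}{bs}
\def\Kos{{\rm Kos}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

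\begin{document}

\begin{abstract}
We give an explicit exponent in the uniform Brian\c con-Skoda theorem for an arbitrary reduced analytic germ of pure dimension. For a Cohen-Macaulay germ it exceeds the classical exponent by at most the $\delta$-invariant of a generic curve section, and this is sharp. The proof also yields an effective uniform Artin-Rees lemma.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $Z$ is a reduced analytic germ of pure dimension $d\ge1$, $\fa=(a_1,\ldots,a_m)$ is an ideal in its local ring $\Ok_Z$, with zero set $Z^\fa$, and $|\fa|=\sum|a_j|$. For $\phi\in\Ok_Z$, an estimate $|\phi|\le C|\fa|^j$ means precisely that $\phi$ lies in the integral closure $\overline{\fa^j}$, see \cite{LeTe}. By a theorem of Huneke, \cite{Hu}, there is a number $\mu$ such that
\begin{equation}\label{hun}
\overline{\fa^{\mu+\ell-1}}\subset\fa^\ell\quad\text{for all $\fa$ and all $\ell\ge1$}.
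\end{equation}
The least such $\mu$ is the Brian\c con-Skoda number $\bs(Z)$. Huneke raised the problem of estimating it by invariants of the ring (Remark~4.14 in \cite{Hu}).

If $Z$ is smooth one can take $\mu=\min(m,d)$; this is the theorem of Brian\c con and Skoda, \cite{BS}. The same exponent works for rational singularities, \cite{LT}, \cite{AH}, \cite{MMRS}, and Ma, McDonald, R.G., and Schwede, \cite{MMRS}, showed that one more unit suffices for Du Bois singularities. Isolated Cohen-Macaulay singularities are treated in \cite{HV}, and irreducible plane curves in \cite{Sz}. For general $Z$, Andersson, Samuelsson, and Sznajdman, \cite{ASS}, proved \eqref{hun} with a $\mu$ that comes from the pole orders of a residue current in an auxiliary resolution of singularities. They also obtained the classical exponent when $Z^\fa$ meets certain subvarieties $Z^r$ in high codimension. In \cite{MMRS} the existence of $\mu$ is extended to reduced quasi-excellent rings of finite dimension, and \cite{Di} contains bounds for the weaker inclusions $(\overline{\fa^{m+\ell-1}})^N\subset\fa^\ell$.

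\smallskip

We shall give an explicit value of $\mu$ for every $Z$. Embed $Z$ in $(\C^n,0)$, with coordinates $z_1,\ldots,z_n$, and put $\Ok=\Ok_{\C^n,0}$ and $p=n-d$. The dualizing module $\omega_Z=\Ext^p_\Ok(\Ok_Z,\Ok)$ contains the Grauert-Riemenschneider module $\K_Z$ of those $d$-forms that are holomorphic on a resolution of $Z$. Let
$$
\E_0=\omega_Z/\K_Z,\qquad \E_r=\Ext_\Ok^{p+r}(\Ok_Z,\Ok),\ r>0,
$$
and consider the ideals
\begin{equation}\label{br}
\fb_r=\prod_{i\ge r}\ann\E_i\subset\Ok_Z,\qquad 0\le r\le d-1.
\end{equation}
Let $Z^r$ be the zero set of $\fb_r$. For $r>0$ these are the varieties from \cite{ASS}, whereas $Z^0$ is the set of non-rational points rather than all of $Z_{sing}$. Since $Z$ is reduced and of pure dimension, $\dim Z^r<d-r$, cf.\ Corollary~20.14 in \cite{Eis}. So one can eliminate all but $d-r$ generic variables from $\fb_r$.

\smallskip
\noindent{\it Let $\lambda_r$ be the least number such that, for every set $S$ of $d-r$ indices, $\fb_r$ contains the class of a power series in the variables $z_j$, $j\in S$, of order at most $\lambda_r$.}
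\smallskip

These numbers are finite for generic linear coordinates. We let $\lambda(Z)$ be the minimum of $\lambda_0+\cdots+\lambda_{d-1}$ over all embeddings and coordinates. It is an invariant of $\Ok_Z$, and it vanishes if and only if $Z$ is smooth or a rational singularity.

\begin{thm}\label{main}
Let $Z$ be a reduced germ of pure dimension $d$, let $\fa=(a_1,\ldots,a_m)\subset\Ok_Z$, $\phi\in\Ok_Z$, and $\ell\ge1$.

\smallskip
\noindent (i) If
\begin{equation}\label{size}
|\phi|\le C|\fa|^{\min(m,d)+\lambda(Z)+\ell-1},
\end{equation}
then $\phi\in\fa^\ell$.

\smallskip
\noindent (ii) If $0\le r_0\le d$ and
\begin{equation}\label{cod}
\codim_Z(Z^r\cap Z^\fa)\ge m+1+r,\qquad r_0\le r\le d-1,
\end{equation}
then $\lambda(Z)$ can be replaced by $\lambda_0+\cdots+\lambda_{r_0-1}$ in \eqref{size}.
\end{thm}

The empty set has infinite codimension here. Part (i) is an effective form of Theorem~1.1~(i) in \cite{ASS}, and the case $r_0=0$ of part (ii) contains Theorem~1.1~(ii) there.

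The number $\lambda(Z)$ can be estimated in elementary terms. For $1\le s\le d$, let $W_s$ be the reduced intersection of $Z$ with a generic linear subspace of codimension $d-s$. Let $\Delta_s$ be the module of weakly holomorphic germs on $W_s$ that are strongly holomorphic outside the origin, modulo $\Ok_{W_s}$, and let $\delta_s$ be the generic value of $\dim_\C\Delta_s$. Thus $\delta_1$ is the usual $\delta$-invariant of a generic curve section. (By generic we mean outside a set of measure zero.)

\begin{thm}\label{sections}
(i) We have
\begin{equation}\label{deltas}
\lambda(Z)\le\delta_1+2\delta_2+\cdots+d\,\delta_d.
\end{equation}
(ii) Conversely, if $\mu=\bs(Z)$ and $h$ is a generic linear form, then $h^{\mu-1}\Delta_s=0$ for each $s$. Moreover, $\delta_1\le(e-1)(\mu-1)$, where $e$ is the multiplicity of $Z$.
\end{thm}

\begin{cor}\label{cm}
If $Z$ is Cohen-Macaulay, then
\begin{equation}\label{cmbs}
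\overline{\fa^{\min(m,d)+\delta_1+\ell-1}}\subset\fa^\ell
\end{equation}
for all $\fa$ and $\ell$, and, unless $Z$ is smooth,
$$
1+\frac{\delta_1}{e-1}\le\bs(Z)\le d+\delta_1.
$$
If in addition $Z$ is a germ of a pure-dimensional algebraic variety $V\subset\C^n$, then $\bs(Z)\le d+\binom{\deg V}{2}$.
\end{cor}

\begin{ex}
The exponents in \eqref{size} and \eqref{cmbs} are sharp for all $m\le d$, all $\ell$, and all values of the invariants. Let $Z=\{w^2=z_1^{2k+1}\}\subset\C^{d+1}$, so that $\delta_1=k$, and take
$$
\fa=(z_1,z_2^{2m},\ldots,z_m^{2m}),\qquad \phi=wz_1^{\ell-1}(z_2\cdots z_m)^{2m-1}.
$$
Then $|\phi|\le C|\fa|^{m+k+\ell-2}$. Since $\Ok_Z$ is free over $\C\{z\}$ with basis $1,w$, we see that $\phi\notin\fa^\ell$. In particular $\lambda(Z)=k$ and $\bs(Z)=d+k$.

The quadratic growth in the degree is also correct. For $k\ge2$ the curve $(y-x^k)^2=y^{2k}$ has degree $2k$, and its germ at $0$ is isomorphic to $w^2=z^{2k^2}$. There $|w|=|z|^{k^2}$ but $w\notin(z)$.
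\end{ex}

\begin{ex}
All the terms $\lambda_r$ are needed at the same time. Let $s\le d$, $1\le N_1\le\cdots\le N_s$, and let $Z\subset\C^d_x\times\C^s_w$ be the union of $\{w=0\}$ and the graph $w_j=x_j^{N_j}$. Then $\Ok_Z$ consists of the pairs of functions of $x$ that agree modulo $\mathfrak j=(x_1^{N_1},\ldots,x_s^{N_s})$. Dualizing, one finds that $\E_{s-1}\simeq\C\{x\}/\mathfrak j$ and that the other $\E_r$ vanish. For $r<s$, any $d-r$ coordinates include some $w_j$ or one of $x_1,\ldots,x_{r+1}$, so $\lambda_r\le N_{r+1}$ and $\lambda(Z)\le\sum N_j$.

Let $a=x_1+\cdots+x_s$ and $k=1+\sum(N_j-1)$. Then $a^k\in\mathfrak j$ and $a^{k-1}\notin\mathfrak j$. Hence $\phi=(0,a^k)\in\Ok_Z$ satisfies $|\phi|\le|a|^k$ but is not in $(a)$. So \eqref{size} is within $s-1$ of the best exponent, whatever the $N_j$ are. If $N_1=\cdots=N_{s-1}=1$, then $\delta_s=N_s$ and all other $\delta_t$ are at most $1$. Thus no $\delta_s$ can be left out of a general bound.
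\end{ex}

\begin{ex}
The higher $\E_r$ matter even for normal isolated singularities. Let $\Sigma$ be a hyperelliptic curve of genus $g$, let $H$ be the pullback of $\Ok(1,1)$ under the double cover $\mathbb P^1\times\Sigma\to\mathbb P^1\times\mathbb P^1$, and let $Z$ be the vertex of $\Spec\bigoplus_k\Gamma(H^k)$. Then $\E_0=0$, since $\Gamma(\omega_{\mathbb P^1\times\Sigma}\otimes H^k)=0$ for $k\le0$. The part of the ring that is odd under the involution starts in degree $g+1$. So $\overline{\fa^{g+1}}\not\subset\fa$ if $\fa$ is generated by $\Gamma(H)$. This appears to be incompatible with the statement about weakly rational singularities in \cite{Li}.
\end{ex}

\begin{remark}
For a curve, $\fb_0$ is the conductor, so Theorems~\ref{main} and \ref{sections}~(ii) give $\bs(Z)=1+\lambda(Z)$. In higher dimensions we do not obtain the exact value of $\bs(Z)$ for each individual $Z$, and we do not know whether the weights in \eqref{deltas} can be dropped. Notice that Corollary~\ref{cm} is often much better than a bound by the geometric genus. For $k\ge1$ the surfaces $w^2=x^{2k+1}+y^N$ have $\bs(Z)\le k+2$ for all $N$, although their geometric genera are unbounded.
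\end{remark}

In place of residue currents we use residual complexes. Section~\ref{res} gives a membership criterion in terms of them, based on the main observation in \cite{MMRS}. The obstruction to applying it lives on a modification of $Z$, and we remove it one codimension at a time, much as in the proof of part (ii) in \cite{ASS}. The new point, in Section~\ref{mod}, is that on a suitable modification the step in codimension $r+1$ costs at most $\lambda_r$ powers of $\fa$, regardless of $\fa$. The theorems are proved in Sections~\ref{pf} and \ref{gen}, and in the last section we deduce an effective uniform Artin-Rees lemma.

\section{Residual complexes and ideal membership}\label{res}

From now on $R=\Ok_Z$, and we identify $Z$ with $\Spec R$. We may assume that $0\ne\fa\ne R$, and we put $U=Z\setminus Z^\fa$. Morphisms of complexes are taken in the derived category of $R$-modules. For the duality theory that we now recall, see Chapters~V--VII in \cite{Ha} and Chapter~3 in \cite{Co}.

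Let $\om$ be the residual complex of $Z$, placed in degrees $0,\ldots,d$. Thus $H^0(\om)=\omega_Z$ and $H^r(\om)=\E_r$ for $r>0$. Write $N^\vee=\Hom_R(N,\om)$. If $N$ is a finitely generated module, then $N^{\vee\vee}\simeq N$, so the elements of $N$ are the same as the morphisms $N^\vee\to\om$.

By an {\it $\fa$-modification} we mean a proper map $Y\to Z$ that is an isomorphism over $U$ and such that $L=\fa\Ok_Y$ is invertible. Let $E$ be the zero set of $L$. The residual complex of $Y$ has the terms
$$
\omega_Y^i=\bigoplus_{\dim\Ok_{Y,y}=i}J(y),\qquad 0\le i\le d,
$$
where $J(y)$ is the injective hull of the residue field of $\Ok_{Y,y}$, regarded as a constant sheaf on the closure of $y$. For a proper map $g\colon Y'\to Y$, and likewise for $Y\to Z$, there is a trace $g_*\om_{Y'}\to\om_Y$. It is a chain map, it is compatible with compositions, and it is the identity where $g$ is an isomorphism.

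For $c\ge0$ let
$$
D_c=D_c(Y)=\Gamma(Y,\om_Y\otimes L^c),
$$
and let $I_c=I_c(Y)$ be the subcomplex formed by the summands with $y\in E$. No generic point of $Y$ lies in $E$, so $I_c$ lives in degrees $1,\ldots,d$. The inclusion $L\subset\Ok_Y$ and the trace give chain maps $D_{c+1}\to D_c\to\om$. We have an exact sequence
\begin{equation}\label{ses}
0\to I_c\to D_c\to\Gamma(U,\om)\to0,
\end{equation}
in which the last map factors through $D_c\to\om$. Let $\iota\colon\K_Z\to\om$ be the natural morphism.

\begin{lma}\label{lift}
If $\phi\in\overline{\fa^c}$, then $\phi\iota\colon\K_Z\to\om$ factors through $D_c$.
\end{lma}

\begin{proof}
Let $g\colon\tilde Y\to Y$ be a resolution of singularities. Then $\tilde Y$ is a resolution of the components of $Z$ that meet $U$, and $\phi$ vanishes on the other components. Since $\tilde Y$ is normal, $\phi$ is a section of $g^*L^c$. Hence $\phi\eta$ is a section of $\omega_{\tilde Y}\otimes g^*L^c$ for each $\eta\in\K_Z$, and the trace of $g$ gives a homomorphism $\K_Z\to H^0(D_c)\subset D_c^0$. The image of $\eta$ in $\omega_Z$ agrees with $\phi\eta$ at all generic points of $Z$, so it equals $\phi\eta$.
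\end{proof}

The next result is a dual form of the main theorem in \cite{MMRS}. We include the short argument from there.

\begin{prop}\label{crit}
Let $N$ be a finitely generated $R$-module and $\psi\in N$. If $\psi\colon N^\vee\to\om$ factors through $D_{m+\ell-1}$, then $\psi\in\fa^\ell N$.
\end{prop}

\begin{proof}
The minimal graded free resolution of $\C[x_1,\ldots,x_m]/(x)^\ell$ has length $m$. Its first map has entries of degree $\ell$, and the other maps are linear. Substituting $x=a$ we get a complex
$$
F\colon\quad 0\to F_m\to\cdots\to F_1\to F_0=R
$$
of free $R$-modules with $H_0(F)=R/\fa^\ell$. Let $F'\subset F\otimes\Ok_Y$ be the subcomplex with $F'_0=L^{m+\ell-1}$ and $F'_i=L^{m-i}F_i$ for $i\ge1$. If $u$ is a local generator of $L$, then $F'$ is locally isomorphic to the complex obtained by substituting $x=a/u$. This tuple generates the unit ideal, so $F'$ is locally split exact, and $\Gamma(Y,\om_Y\otimes F')$ is acyclic. The composition
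$$
D_{m+\ell-1}\to\om\to\om\otimes F
$$
factors through this acyclic complex and is therefore zero. Hence $\psi$ maps to zero in $\Hom(N^\vee,\om\otimes F)=H_0(N\otimes F)=N/\fa^\ell N$.
\end{proof}

\section{A modification adapted to the ideal}\label{mod}

On a ball of radius $\epsilon|\fa(z)|$ around $z$, the function $|\fa|$ is essentially constant, while a function of order $k$ at the origin has size at least a constant times $|\fa(z)|^k$ on most of the ball. The following proposition is an algebraic version of this observation, with control of the codimension of the exceptional set. The ideals $\fc(P)$ in its proof resemble the homogenized ideals used in resolution of singularities, \cite{Wl}.

\begin{prop}\label{key}
Let $\fA\subset\Ok$ be a nonzero ideal and $\mathcal P\subset\Ok$ a finite set of nonzero germs. There is a blow-up $X\to\Spec\Ok$, an isomorphism outside the zero set of $\fA$, such that $\fA\Ok_X$ is invertible and the following holds.

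Let $1\le q\le n$ and $k\ge0$. Assume that for each set $S$ of $q$ indices there is a $P_S\in\mathcal P$ of order at most $k$ that only depends on $z_j$, $j\in S$. If $y\in X$ is a zero of $\fA\Ok_X$ and $\dim\Ok_{X,y}\le n-q+1$, then
$$
\fA^k\Ok_{X,y}\subset P_S\Ok_{X,y}\quad\text{for some } S.
$$
\end{prop}

\begin{proof}
For $P\in\mathcal P$ let
$$
\fc(P)=\sum_{\alpha\in\mathbb N^n}\fA^{|\alpha|}\partial^\alpha P.
$$
This ideal contains $\fA^{\ord P}$. Let $X$ be the blow-up of $\mathfrak d=\fA\prod_P\fc(P)$. It is an isomorphism outside the zero set of $\fA$, and each factor of $\mathfrak d$ becomes invertible on $X$.

Let $B=\Ok_{X,y}$, with maximal ideal $\fm_B$ and residue field $\kappa$, and let $u\in\fA$ generate $\fA B$. With new variables $t=(t_1,\ldots,t_n)$, the Taylor expansion of $f(z+ut)$ defines a ring homomorphism
$$
\tau\colon\Ok\to B[[t]],\qquad \tau(f)=\sum_\alpha\frac{u^{|\alpha|}\partial^\alpha f}{\alpha!}\,t^\alpha.
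$$
We claim that $\tau$ extends to $B$. Let $\fc$ be one of the factors of $\mathfrak d$, and let $\gamma\in\fc$ generate $\fc B$. Since $\fA^{|\beta|}\partial^\beta(\fA^j)\subset\fA^j$, Leibniz' rule gives $\fA^{|\alpha|}\partial^\alpha\fc\subset\fc$ for all $\alpha$. Thus
\begin{equation}\label{inv}
\tau(\fc)\subset\gamma B[[t]],\qquad \tau(\gamma)=\gamma\cdot\text{unit},
\end{equation}
where the second statement holds because $\tau(\gamma)$ has constant term $\gamma$. If $b$ is the product of the generators $\gamma$, then $B$ is a localization of $\Ok[\mathfrak d/b]$. By \eqref{inv}, $\tau$ extends to a homomorphism $\Ok[\mathfrak d/b]\to B[[t]]$, and $\tau(f)$ still has constant term $f$. Elements that are units in $B$ are therefore sent to units, and the claim follows.

Reducing the coefficients we get a local homomorphism $\bar\tau\colon B\to\kappa[[t]]$, and $\bar\tau(u)=0$ by \eqref{inv}. The ring $B/uB$ has a system of parameters with at most $n-q$ elements. By Krull's height theorem, $\bar\tau(\fm_B)$ is therefore contained in a prime ideal $\mathfrak q$ of height at most $n-q$. By flatness, $\mathfrak q_0=\mathfrak q\cap\kappa[t]$ has height at most $n-q$ as well. Hence there is a set $S$ of $q$ indices such that the $t_j$, $j\in S$, are algebraically independent over $\kappa$ in $\kappa[t]/\mathfrak q_0$.

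Let $\gamma$ be the generator of $\fc(P_S)B$; it divides $u^k$. Consider the image $\bar P\in\kappa[[t]]$ of $\tau(P_S)/\gamma$. It only involves $t_j$, $j\in S$. It is nonzero, because the coefficients of $\tau(P_S)$ generate $\gamma B$. It is a polynomial, because $u^{|\alpha|}/\gamma\in\fm_B$ for $|\alpha|>k$. Thus $\bar P\notin\mathfrak q$. By \eqref{inv}, $\bar\tau(P_S/\gamma)$ is $\bar P$ times a unit, so $P_S/\gamma\notin\fm_B$. We conclude that $P_SB=\gamma B\ni u^k$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf}

We consider a slightly more general situation. Let
\begin{equation}\label{tri}
K\to G\to Q\to K[1]
\end{equation}
be a distinguished triangle of bounded complexes of $R$-modules with finitely generated cohomology. Define $\fb_r$, $Z^r$, and $\lambda_r$ as in the introduction, but with $H^i(Q)$ in place of $\E_i$ in \eqref{br}. Let $Y_0$ be the blow-up of $Z$ along $\fa$. Every $\fa$-modification $Y$ maps to $Y_0$, and the trace gives chain maps $D_c(Y)\to D_c(Y_0)$ that send $I_c(Y)$ to $I_c(Y_0)$.

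\begin{prop}\label{ext}
Assume that \eqref{cod} holds and that $k=\lambda_0+\cdots+\lambda_{r_0-1}$ is finite. Then there is an $\fa$-modification $Y$ with the following property. If $c\ge0$ and $K\to D_{c+k}(Y)$ is a morphism such that the induced morphism $K\to\om$ extends to $G$, then the induced morphism $K\to D_c(Y_0)$ extends to $G$.
\end{prop}

We first derive the theorem. Part (i) is the case $r_0=d$ of part (ii). If $m>d$ we replace $\fa$ by a reduction with $d$ generators, so we may assume that $m\le d$. Let $K\to G$ be $\iota\colon\K_Z\to\om=R^\vee$. Then $H^r(Q)=\E_r$ for all $r\ge0$.

Put $c=m+\ell-1$ and assume that $\phi\in\overline{\fa^{c+k}}$. By Lemma~\ref{lift}, $\phi\iota$ factors through $D_{c+k}(Y)$, and clearly $\phi\iota$ extends to $\om$. Proposition~\ref{ext} thus provides a morphism $\om\to D_c(Y_0)$ whose composition with $D_c(Y_0)\to\om$ is an element $\psi\in R$ with $\psi\iota=\phi\iota$. Since $\K_Z$ is a faithful $R$-module, $\psi=\phi$. Hence $\phi\in\fa^\ell$ by Proposition~\ref{crit}, and Theorem~\ref{main} follows.

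\begin{proof}[Proof of Proposition~\ref{ext}]
Let $\fA\subset\Ok$ be generated by representatives of the $a_j$. For each $r<r_0$ and each set $S$ of $d-r$ indices, choose a power series as in the definition of $\lambda_r$, and let $\mathcal P$ be the set of all these series. Take $X$ from Proposition~\ref{key}, and let $Y$ be the reduced closure of $U$ in $X$. It is an $\fa$-modification.

Let $y\in E$ with $\dim\Ok_{Y,y}=r+1$ and $r<r_0$. The components of $Y$ have codimension $p$ in $X$, which is integral and catenary. So $\dim\Ok_{X,y}=p+r+1=n-(d-r)+1$, and Proposition~\ref{key} gives
\begin{equation}\label{one}
\fa^{\lambda_r}\Ok_{Y,y}\subset\fb_r\Ok_{Y,y}.
\end{equation}
Next, let $y\in Y_0$ lie over $x\in Z^\fa$, with $\dim\Ok_{Y_0,y}=r+1$ and $r\ge r_0$. Since $Y_0\subset Z\times\mathbb P^{m-1}$, the dimension formula shows that $x$ has codimension at most $r+m$ in $Z$. By \eqref{cod}, $x\notin Z^r$, and so
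\begin{equation}\label{two}
\fb_r\Ok_{Y_0,y}=\Ok_{Y_0,y}.
\end{equation}

Put $T=Q[-1]$. We must prove that $T\to K\to D_c(Y_0)$ is zero. By assumption $T\to K\to\om$ is zero, so by \eqref{ses} the morphism $T\to D_{c+k}(Y)$ factors through $I_{c+k}(Y)$.

On either $Y$ or $Y_0$, let $I_j^{\ge i}$ be the subcomplex of $I_j$ consisting of the terms of degree at least $i$. A morphism $T\to I_j^{\ge r+1}$ factors through $I_j^{\ge r+2}$ if and only if it induces zero in
\begin{equation}\label{obs}
\Hom\big(T,I_j^{r+1}[-r-1]\big)=\bigoplus_y\Hom_{B_y}\big(H^r(Q\otimes^{\mathbf L}_RB_y),\,J(y)\otimes L_y^j\big).
\end{equation}
Here $y$ runs over the points of $E$ whose local ring $B_y$ has dimension $r+1$. The equality holds because $Q$ has a bounded above resolution by finite free modules and $J(y)$ is an injective $B_y$-module. The module $H^r(Q\otimes^{\mathbf L}_RB_y)$ has a finite filtration with one subquotient of $\Tor^R_{i-r}(H^i(Q),B_y)$ for each $i\ge r$. It is therefore annihilated by $\fb_r$.

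Suppose that we are on $Y$ and that $r<r_0$. On the summand belonging to $y$, the map $I_j\to I_{j-\lambda_r}$ is multiplication by $u^{\lambda_r}$, where $u$ generates $L_y$. By \eqref{one} it induces zero on \eqref{obs}. So any morphism $T\to I_j^{\ge r+1}$, followed by this map, factors through $I_{j-\lambda_r}^{\ge r+2}$. Starting from $I_{c+k}=I_{c+k}^{\ge1}$ and taking $r=0,\ldots,r_0-1$, we find that $T\to D_c(Y)$ factors through $I_c^{\ge r_0+1}(Y)$.

Consequently $T\to D_c(Y_0)$ factors through $I_c^{\ge r_0+1}(Y_0)$. On $Y_0$ the groups \eqref{obs} vanish for $r\ge r_0$ by \eqref{two}. Hence the morphism factors through $I_c^{\ge d+1}(Y_0)=0$.
\end{proof}

\begin{remark}
One can also measure $Z$ against its Du Bois complex $\underline\Omega^0_Z$. Let $\lambda'$ be the sum of the $\lambda_r$ when $K\to G$ is $(\underline\Omega^0_Z)^\vee\to\om$. Then $\lambda(Z)$ can be replaced by $1+\lambda'$ in \eqref{size}. Indeed, let $\phi\in\overline{\fa^{j+1}}$, and let $Y'\to Y$ be the finite map obtained by adjoining $\phi/u^{j+1}$ to $\Ok_Y$, for local generators $u$ of $L$. As $Y'\to Z$ is proper and an isomorphism over $U$, we have morphisms
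$$
R\to\mathbf R\Gamma(Y,L^{-j})\stackrel{\phi}{\to}\mathbf R\Gamma(Y',\fa\Ok_{Y'})\to\mathbf R\Gamma(Y',\underline\Omega^0_{Y',E})\simeq\underline\Omega^0_{Z,Z^\fa}\to\underline\Omega^0_Z,
$$
whose composition is $\phi$. Since $\mathbf R\Gamma(Y,L^{-j})^\vee\simeq D_j$, dualizing gives a substitute for Lemma~\ref{lift}, and the rest of the proof is the same. If $Z$ is Du Bois, then $\lambda'=0$ and we recover the bound in \cite{MMRS}.
\end{remark}

\section{Estimates by generic linear sections}\label{gen}

\begin{proof}[Proof of Theorem~\ref{sections}~(i)]
Choose linear coordinates such that all coordinate subspaces are generic. We will show that for any $d-r$ of the coordinates there is a power series in them, of order at most $\delta_{r+1}$, that annihilates $\E_r$. Multiplying such series gives $\lambda_r\le\delta_{r+1}+\cdots+\delta_d$, and \eqref{deltas} follows by summation.

Put $s=r+1$ and $q=d-r$. We may assume that the coordinates in question are $z'=(z_1,\ldots,z_{q-1})$ and $z_q$. Then $W_s=Z\cap\{z'=0\}$. Let $A=\C\{z'\}$, let $\Kos$ be the Koszul complex of $z'$ over $R$, and let $Q$ be the cone of $\iota$.

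For $i\ge r$ the support of $\E_i$ has dimension at most $q-1$, so it meets $\{z'=0\}$ at most at the origin, and $\E_i$ is finite over $A$. The canonical truncation $\tau_{\ge r}Q$ is therefore represented over $A$ by a minimal complex of finite free modules. Its term of degree $r$ has rank
$$
\beta=\dim_\C H^r(\tau_{\ge r}Q\otimes_A^{\mathbf L}\C)=\dim_\C H^r(Q\otimes\Kos).
$$
Multiplication by $z_q$ is represented by a chain map, given in degree $r$ by a $\beta\times\beta$ matrix $\Xi(z')$. By the Cayley-Hamilton theorem, $\det(z_q-\Xi(z'))$ annihilates $\E_r$. This series has order at most $\beta$, so it remains to see that $\beta\le\delta_s$.

By the local Bertini theorem, \cite{Fl}, $\Kos\to\Ok_{W_s}$ is a quasi-isomorphism outside the origin. Its kernel thus has cohomology of finite length, in degrees $\le0$, and the dual of the kernel has cohomology only in degrees $\ge d$. By self-duality of the Koszul complex we get
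\begin{equation}\label{restr}
H^r(\om\otimes\Kos)\simeq H^{d-1}(\Kos^\vee)\simeq H^{d-1}(\Ok_{W_s}^\vee).
\end{equation}
Let $r\ge1$. Since $\K_Z\otimes\Kos$ lives in degrees $\le0$, the left hand side is $H^r(Q\otimes\Kos)$. By local duality the right hand side is dual to $H^1_\fm(\Ok_{W_s})$, where $\fm$ is the maximal ideal. This module is $\Delta_s$, since $W_s$ has pure dimension $s\ge2$. Thus $\beta=\delta_s$.

If $r=0$, then \eqref{restr} is $\omega_{W_1}$, and $H^0(Q\otimes\Kos)$ is the cokernel of a map $\K_Z\to\omega_{W_1}$. Up to sign, this map is the iterated Poincar\'e residue of $\eta/z_1\cdots z_{d-1}$, as one checks at the generic points of $W_1$, where $Z$ is smooth and $z'$ is a submersion. Since $\dim\omega_{W_1}/\K_{W_1}=\delta_1$, it suffices to show that the image contains $\K_{W_1}$.

This follows one hyperplane at a time by a well-known argument, cf.\ \cite{El}. Let $W_{j-1}=W_j\cap\{h=0\}$. Take a resolution $g\colon\tilde W\to W_j$, an isomorphism over the generic points of $W_{j-1}$, such that the strict transform $H$ of $W_{j-1}$ is smooth. By the Grauert-Riemenschneider theorem $R^1g_*\omega_{\tilde W}=0$, see \cite{Ta}. So each form in $\K_{W_{j-1}}$ is the residue of a section $\xi$ of $\omega_{\tilde W}(H)$, and $h\xi\in\K_{W_j}$.
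\end{proof}

\begin{proof}[Proof of Theorem~\ref{sections}~(ii)]
Let $\fa=(h,l_1,\ldots,l_{d-s})$ be generated by generic linear forms. Let $B=R[\fa/h]$, let $\tilde B$ be its normalization, and let $M_0$ be the submodule of $M=\tilde B/B$ of elements killed by some power of $h$. An element of $M_0$ is represented by $\phi/h^j\in\tilde B$ with $\phi\in R$. Clearing denominators in an integral equation, and increasing $j$, we may assume that $j\ge\mu$ and $\phi\in\overline{\fa^j}$. Then $\phi\in\fa^{j-\mu+1}$, and so $h^{\mu-1}M_0=0$.

Now pass to a generic fiber of the map $(l_1/h,\ldots,l_{d-s}/h)$. By generic flatness and the Sard theorem for complex spaces, \cite{Man}, the fiber of $B$ is $\Ok_{W_s}$, the fiber of $\tilde B$ is its normalization $\tilde\Ok_{W_s}$, and $h$ is a nonzerodivisor on the fiber of $M/M_0$. Hence $\Delta_s\subset\tilde\Ok_{W_s}/\Ok_{W_s}$ lies in the image of $M_0$, and $h^{\mu-1}\Delta_s=0$.

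Finally, $\tilde\Ok_{W_1}$ is free of rank $e$ over $\C\{h\}$, with $1$ as part of a basis. Thus $\Delta_1$ has $e-1$ generators over $\C\{h\}$, and $\delta_1\le(e-1)(\mu-1)$.
\end{proof}

The last inequality is closely related to the bounds for normal Hilbert coefficients in terms of Brian\c con-Skoda numbers in \cite{PUV}.

\begin{proof}[Proof of Corollary~\ref{cm}]
If $Z$ is Cohen-Macaulay, then so is $W_s$, and hence $\delta_s=0$ for $s\ge2$. The first two statements now follow from the theorems. In the algebraic case, $W_1$ is a germ of a reduced curve of degree at most $\deg V$. A generic projection to the plane does not decrease its $\delta$-invariant. By the genus formula, the $\delta$-invariants of a reduced plane curve of degree $\rho$ add up to at most $\binom{\rho-1}{2}+\rho-1=\binom\rho2$.
\end{proof}

\section{An effective uniform Artin-Rees lemma}

The uniform Artin-Rees lemma is also due to Huneke, \cite{Hu}; see \cite{Lu} for a global version, and \cite{LP} for effective bounds for principal ideals. Our method gives an explicit constant for arbitrary modules.

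Let $N\subset M$ be finitely generated $\Ok$-modules; this covers modules over any analytic local ring, reduced or not. Define $\lambda_r$ as in the introduction, with $Z=\C^n$ and with $\Ext^{r+1}_\Ok(M/N,\Ok)$ in place of $\E_r$. This module has support of dimension less than $n-r$, so $\lambda=\lambda_0+\cdots+\lambda_{n-1}$ is finite for generic coordinates.

\begin{thm}
For each ideal $\fa=(a_1,\ldots,a_m)\subset\Ok$ and each $\ell\ge1$,
$$
N\cap\overline{\fa^{\min(m,n)+\lambda+\ell-1}}\,M\subset\fa^\ell N.
$$
\end{thm}

\begin{proof}
As before we may assume that $m\le n$. Replacing $M$ by a free module that maps onto it, and $N$ by its preimage, we may also assume that $M$ is free. Let $K\to G$ in \eqref{tri} be $M^\vee\to N^\vee$, so that $H^r(Q)=\Ext_\Ok^{r+1}(M/N,\Ok)$, and take $Y$ from Proposition~\ref{ext} with $r_0=n$.

Let $c=m+\ell-1$ and $\phi\in N\cap\overline{\fa^{c+\lambda}}M$. Here $\iota$ is an isomorphism, so Lemma~\ref{lift}, applied to the components of $\phi$, shows that $\phi\colon M^\vee\to\om$ factors through $D_{c+\lambda}(Y)$. It extends to $N^\vee$ since $\phi\in N$. By Propositions~\ref{ext} and \ref{crit} there is a $\psi\in\fa^\ell N$ with the same image in $M$ as $\phi$, that is, $\psi=\phi$.
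\end{proof}

For instance, if $M=\Ok$ and $N=(f)\ne0$, then $\lambda=\ord f$.

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
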